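\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hCM}{\mathbb{CM}^{\#}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bu}{\bullet}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\ih}{\tfrac{\imath}{2}}

\begin{document}

\title{The quantum conformal group from two Moyal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brain and Majid describing the
cocycle-twisted conformal group $\C_F[\GL_4]$. Where the lower left block
of a matrix is invertible, left and right translations shift two
independent sets of coordinates, so the twist is a pair of ordinary Moyal
products. The deformed products, commutation relations, antipode and
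determinant are all read off from this substitution. We also show that the
relations are complete and write the determinant as a polynomial in the
quantum generators. An independent last section treats the torus twist,
which gives the Connes--Landi instanton and the quantum fibration
$\CP^3\to S^4$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Space-time coordinates obeying Moyal relations
\[ [x_\mu,x_\nu]=\imath\theta_{\mu\nu} \]
are not covariant under the classical conformal group, so a twistor theory
for them calls for a deformation of that group. A noncommutative twistor
space was proposed in \cite{KKO} and related to a deformed conformal group
in \cite{Han}. Brain and Majid \cite{BM} obtained such a theory for
arbitrary $\theta$ by twisting $\C[\GL_4]$ with a cocycle $F$ on the
translation subgroup. Their main theorem \cite[Theorem~4.1]{BM} describes
the resulting quantum group $\C_F[\GL_4]$, which contains the quantum
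space-time and twistor algebras.

The proof in \cite{BM} uses a different tool for each assertion. The
products come from conjugation by the $16\times16$ matrix of values of $F$,
the relations from the $R$-matrix of the cotriangular structure, and the
antipode from the functional that twists it. For the determinant the reader
is referred to braided antisymmetric tensors, and no formula is given.

Here we replace all of these by the substitution
\[ \begin{pmatrix}\gamma&\tau\\ \sigma&\tg\end{pmatrix}
  =\begin{pmatrix}x\sigma&x\sigma y+\rho\\ \sigma&\sigma y\end{pmatrix}. \]
After twisting, $x$ and $y$ are commuting copies of Moyal space-time with
opposite parameters, while $\sigma$ and $\rho$ are central. The only twisted
product that we have to compute is then the Moyal product of two linear
functions, and the determinant is $\det\sigma\det\rho$. The point is to
invert $\sigma$, which is translation invariant, whereas the patches
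considered in \cite{BM} invert $\gamma$ or $\tg$.

The ingredients have a history. Deforming a group by opposite Moyal products
along the left and right translations of an Abelian subgroup is Rieffel's
construction \cite{Rie}. Kasprzak \cite{Kas}, applying it to
$\mathrm{SL}(2,\C)$, works separately on the complement of the Borel
subgroup, which is the $2\times2$ analogue of our patch. For unipotent
groups, Gelaki \cite{Gel} shows that bi-invariant functions are central
after twisting and that a double coset with trivial stabiliser becomes a
Weyl algebra. These are the closest precedents that we know for
Lemma~\ref{moyal}. Quantum determinants for another class of twists are
factorised into Schur complements in \cite{ER}, and our argument for
completeness of the relations is the usual Poincar\'e--Birkhoff--Witt one.
No result of these papers is assumed.

The change of variables is made in Section~2 and the theorem is proved in
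Section~3. Section~3.1 gives some consequences. Section~4, which is not
needed for the theorem, covers the instanton example that \cite{BM} obtains
from a second cocycle.

\subsection{The translation cocycle}

We write the matrix of generators of $\C[\GL_4]=\C[M_4][D^{-1}]$, where
$D=\det a$, and the translations in $2\times2$ blocks as
\[ a=\begin{pmatrix}\gamma&\tau\\ \sigma&\tg\end{pmatrix},\qquad
   n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}. \]
Upper indices label rows, $A,B\in\{1,2\}$, $A',B'\in\{3,4\}$, and repeated
indices are summed. Fix any sixteen complex numbers $\theta^{AB}_{A'B'}$
and put
\[ \theta^-{}^{AB}_{A'B'}=\tfrac12(\theta^{AB}_{A'B'}-\theta^{BA}_{B'A'}),
\qquad \Theta(u,v)=\ih\,\theta^{AB}_{A'B'}
\frac{\partial}{\partial u^A_{A'}}\frac{\partial}{\partial v^B_{B'}}. \]
The cocycle of \cite{BM} and its convolution inverse are
\[ F^{\pm1}(h,g)=e^{\pm\Theta(u,v)}\,h(n(u))\,g(n(v))\big|_{u=v=0}. \]
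By definition \cite{Maj}, the Hopf algebra $\C_F[\GL_4]$ is the coalgebra
$\C[\GL_4]$ with the product
$h\bu g=F(h_{(1)},g_{(1)})\,h_{(2)}g_{(2)}\,F^{-1}(h_{(3)},g_{(3)})$.
As the coproduct is dual to matrix multiplication, this says that
\begin{equation}\label{def}
(h\bu g)(a)=e^{\Theta(u,v)-\Theta(u',v')}\,
h\big(n(u)\,a\,n(u')\big)\,g\big(n(v)\,a\,n(v')\big)\Big|_{u=v=u'=v'=0}.
\end{equation}
Translations preserve $D$, so the exponential acts on a polynomial in
$u,v,u',v'$ and is a finite sum. Note that $\C[M_4]$ is closed under $\bu$.

For $2\times2$ matrices $p,q$ we write $p_1q_2$, $p_1\bu q_2$ and
$q_2\bu p_1$ for the $4\times4$ matrices whose entries in row $(\mu,\alpha)$
and column $(\nu,\beta)$ are $p^\mu_\nu q^\alpha_\beta$,
$p^\mu_\nu\bu q^\alpha_\beta$ and $q^\alpha_\beta\bu p^\mu_\nu$
respectively, and we set $[p_1,q_2]_\bu=p_1\bu q_2-q_2\bu p_1$. We regard
$\theta$ and $\theta^-$ as matrices in the same way. For example,
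$\theta\sigma_1\tg_2$ has entries
$\theta^{\mu\alpha}_{cd}\sigma^c_\nu\tg^d_\beta$.

Finally, the Moyal algebra $\C_\theta[x]$ consists of the polynomials in
four variables $x^A_{A'}$ with the product
$(f\bu g)(x)=e^{\Theta(u,v)}f(x+u)g(x+v)|_{u=v=0}$. On linear functions the
exponential stops at first order. Hence in $\C_\theta[x]$ and
$\C_{-\theta}[y]$ we have
\begin{equation}\label{lin}
\begin{aligned}
x_1\bu x_2&=x_1x_2+\ih\theta,&\qquad [x_1,x_2]_\bu&=\imath\theta^-,\\
y_1\bu y_2&=y_1y_2-\ih\theta,&\qquad [y_1,y_2]_\bu&=-\imath\theta^-.
\end{aligned}
\end{equation}

\section{The Big Cell of the Conformal Group}

On the dense open subset of $\GL_4$ where $t=\det\sigma$ is nonzero, put
\[ x=\gamma\sigma^{-1},\qquad y=\sigma^{-1}\tg,\qquad
   \rho=\tau-\gamma\sigma^{-1}\tg. \]
Then
\begin{equation}\label{cell}
a=\begin{pmatrix}x\sigma&x\sigma y+\rho\\ \sigma&\sigma y\end{pmatrix}
 =n(x)\,W\,n(y),\qquad
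W=\begin{pmatrix}0&\rho\\ \sigma&0\end{pmatrix},\qquad D=t\det\rho.
\end{equation}
Thus $(\sigma,\rho,x,y)$ identifies this subset with
$\GL_2\times\GL_2\times\C^4\times\C^4$.

\begin{lemma}\label{moyal}
Restriction to $t\neq0$ is an injective algebra map
\[ \C_F[\GL_4]\hookrightarrow
   \C[\GL_2\times\GL_2]\otimes\C_\theta[x]\otimes\C_{-\theta}[y], \]
where the first factor is the commutative algebra of functions of
$\sigma,\rho$.
\end{lemma}

\begin{proof}
Restriction is injective by density. We have
$n(u)\,a\,n(u')=n(x+u)\,W\,n(y+u')$, so \eqref{def} is the definition of the
product on the right hand side.
\end{proof}

In particular, functions of $\sigma$ and $\rho$, such as $t$ and
$D^{\pm1}$, are central and all products with them are undeformed.

\section{The Quantum Conformal Group}

The following is \cite[Theorem~4.1]{BM} in matrix notation, with its last
clause, on inverting a determinant, made precise in (iv).

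\begin{thm}\label{main}
For every $\theta$, the quantum group $\C_F[\GL_4]$ has the following
structure.

\textup{(i)} The products of generators are undeformed, except for
\begin{gather*}
\tau_1\bu\tau_2=\tau_1\tau_2+\ih\theta\tg_1\tg_2-\ih\gamma_1\gamma_2\theta
   +\tfrac14\theta\sigma_1\sigma_2\theta,\\
\begin{aligned}
\gamma_1\bu\tau_2&=\gamma_1\tau_2+\ih\theta\sigma_1\tg_2,&\qquad
\tau_1\bu\gamma_2&=\tau_1\gamma_2+\ih\theta\tg_1\sigma_2,\\
\tg_1\bu\tau_2&=\tg_1\tau_2-\ih\sigma_1\gamma_2\theta,&
\tau_1\bu\tg_2&=\tau_1\tg_2-\ih\gamma_1\sigma_2\theta,\\
\gamma_1\bu\gamma_2&=\gamma_1\gamma_2+\ih\theta\sigma_1\sigma_2,&
\tg_1\bu\tg_2&=\tg_1\tg_2-\ih\sigma_1\sigma_2\theta.
\end{aligned}
\end{gather*}

\textup{(ii)} The entries of $\sigma$ are central,
$[\gamma_1,\tg_2]_\bu=0$, and
\begin{gather*}
\begin{aligned}
{}[\gamma_1,\gamma_2]_\bu&=\imath\theta^-\sigma_1\bu\sigma_2,&\qquad
[\tg_1,\tg_2]_\bu&=-\imath\,\sigma_2\bu\sigma_1\,\theta^-,\\
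{}[\gamma_1,\tau_2]_\bu&=\imath\theta^-\sigma_1\bu\tg_2,&
[\tg_1,\tau_2]_\bu&=-\imath\,\gamma_2\bu\sigma_1\,\theta^-,
\end{aligned}\\
{}[\tau_1,\tau_2]_\bu=\imath\theta^-\tg_1\bu\tg_2
   -\imath\,\gamma_2\bu\gamma_1\,\theta^-.
\end{gather*}

\textup{(iii)} The coproduct and antipode of the generators are the
classical ones.

\textup{(iv)} $\C_F[\GL_4]$ is obtained from the algebra $\mathcal B$ with
generators $\gamma,\tg,\sigma,\tau$ and relations \textup{(ii)} by inverting
the central element $D$. This is the unique element of $\mathcal B$ with
\[ t\bu D=\det M,\qquad M=t\bu\tau-\gamma\bu\sigma^\sharp\bu\tg, \]
where $\sigma^\sharp$ is the adjugate of $\sigma$ and the entries of $M$ are
central.
\end{thm}

\begin{proof}
We compute in the tensor product of Lemma~\ref{moyal}. The summand $\rho$ of
$\tau$ contributes neither to the correction terms in (i) nor to the
commutators in (ii), so we omit it there. The four blocks of $a$ are then
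the matrices $p\sigma q$ with $p\in\{1,x\}$ and $q\in\{1,y\}$, and
\begin{equation}\label{key}
(p\sigma q)_1\bu(p'\sigma q')_2
   =(p_1\bu p'_2)\,\sigma_1\sigma_2\,(q_1\bu q'_2).
\end{equation}

(i) By \eqref{lin}, the first bracket on the right gains $\ih\theta$ if
$p=p'=x$, the last gains $-\ih\theta$ if $q=q'=y$, and nothing else is
deformed. So the formula for $\tau_1\bu\tau_2$ is the expansion of
\[ (x_1x_2+\ih\theta)\,\sigma_1\sigma_2\,(y_1y_2-\ih\theta), \]
and the other six formulae are the cases in which exactly one bracket is
deformed.

(ii) Subtracting the product in the opposite order from \eqref{key} gives
\[ [p_1,p'_2]_\bu\,\big((\sigma q)_1\bu(\sigma q')_2\big)
   +\big((p'\sigma)_2\bu(p\sigma)_1\big)\,[q_1,q'_2]_\bu. \]
By \eqref{lin}, the first commutator is $\imath\theta^-$ if $p=p'=x$, the
second is $-\imath\theta^-$ if $q=q'=y$, and otherwise they vanish. This is
the list stated.

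(iii) The coproduct is unchanged by definition. In
\[ a=n(x)\,W\,n(y),\qquad Sa=a^{-1}=n(-y)\,W^{-1}\,n(-x) \]
the three factors have their entries in different tensor factors, so both
products may be read as $\bu$ products. Since $n(u)n(-u)=1$ over any ring,
$a\bu Sa=1$. The twisted antipode obeys $S_Fa\bu a=1$, whence $S_Fa=Sa$.

(iv) Order the sixteen generators and give the entries of
$\sigma,\gamma,\tg,\tau$ the weights $0,1,1,2$. The relations (ii) exchange
any two generators up to terms of lower weight, so by induction on weight
the ordered monomials span $\mathcal B$. Next, $\sigma,x,y,\rho$ are
homogeneous of weights $0,1,1,2$, so differentiation in $x$ or $y$ lowers
weight. An ordered $\bu$-monomial in $\C[M_4]$ is therefore the ordinary
monomial plus a polynomial of lower weight, and hence these $\bu$-monomials
form a basis. The algebra map $\mathcal B\to(\C[M_4],\bu)$ provided by (ii)
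takes a spanning family to a basis, so it is an isomorphism.

Products with $D^{\pm1}$ are undeformed, so inverting $D$ in $(\C[M_4],\bu)$
gives exactly $\C_F[\GL_4]$. Finally, the products defining $M$ are
undeformed, so $M=t\rho$. Its entries are central and $\det M=tD$ by
\eqref{cell}. This determines $D$, because multiplication by $t$ is
injective on $\C[M_4]$.
\end{proof}

\subsection{The quantum determinant, space-time and twistor space}

The division by $t$ in (iv) can be carried out explicitly. For two blocks
$p,q$ with rows $i<j$ and columns $k<l$, put
$\langle p,q\rangle=p^i_k\bu q^j_l-p^i_l\bu q^j_k$. Let
\[ V=\gamma\bu\sigma^\sharp\bu\tg,\qquad
   c^{AB}=\ih(\theta^{AB}_{34}-\theta^{AB}_{43}). \]

\begin{prop}
With all products taken in $\C_F[\GL_4]$,
\[ D=t\langle\tau,\tau\rangle-\langle\tau,V\rangle-\langle V,\tau\rangle
 +\langle\gamma,\gamma\rangle\langle\tg,\tg\rangle
 +c^{AB}\big(\sigma^3_A\sigma^4_B\langle\gamma,\gamma\rangle
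   -t\,\gamma^1_A\bu\gamma^2_B\big). \]
\end{prop}

\begin{proof}
We have $D=t\langle\rho,\rho\rangle$ with $\rho=\tau-\gamma y$ and
$V=t\gamma y$. Expanding gives the first three terms together with
$t\langle\gamma y,\gamma y\rangle$. By \eqref{lin},
\[ y^A_3\bu y^B_4-y^A_4\bu y^B_3=\epsilon^{AB}\det y-c^{AB}, \]
where $\epsilon$ is antisymmetric with $\epsilon^{12}=1$. Hence
\[ t\langle\gamma y,\gamma y\rangle
   =\langle\gamma,\gamma\rangle\,t\det y-t\,c^{AB}\gamma^1_A\bu\gamma^2_B,
\qquad \langle\tg,\tg\rangle=t\det y-c^{AB}\sigma^3_A\sigma^4_B, \]
and we eliminate $t\det y$.
\end{proof}

The twistor and space-time algebras of \cite{BM} consist of functions of the
first two columns $\binom{x}{1}\sigma$ of $a$, so they involve only one of
the two Moyal spaces. The twistor coordinates $Z^\mu=a^\mu_1$ obey the
incidence relation $Z^A=x^A_{A'}Z^{A'}$ with $Z^3,Z^4$ central, so that
\[ [Z^A,Z^B]_\bu=\imath\theta^-{}^{AB}_{A'B'}Z^{A'}Z^{B'}. \]
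The homogeneous space-time coordinates are the $2\times2$ minors of these
columns. Up to sign they are $t$, the entries of $tx$, and $t\det x$.

\section{The $*$-Algebra Version and the Quantum Instanton}

We conclude with a direct argument for the instanton example
\cite[Propositions~6.4 and~6.6]{BM}. Its cocycle lives on the diagonal
torus, so that only a grading is involved. Twisting torus-equivariant maps
is a standard method, used for these fibrations in \cite{LvS,BL,BvS}, and we
claim no novelty for it. There is no summation convention in this section.

Let $\C[\hCM]$ and $\C[\CP^3]$ be the commutative $*$-algebras generated by
the entries of $4\times4$ Hermitian projectors $P$ and $Q$, of trace $2$ and
$1$ respectively. Then $\C[S^4]=\C[\hCM]/I$, where the $*$-ideal $I$ is
generated by
\begin{equation}\label{ideal}
P^1_2,\quad P^3_4,\quad P^1_1-P^2_2,\quad P^3_3-P^4_4,\quad
P^1_3-P^4_2,\quad P^2_3+P^4_1.
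\end{equation}
The quotient is generated by $b=P^1_1$, $z=P^1_3$, $w=P^2_3$, and in it
$P^2=P$ reduces to $z^*z+w^*w=b(1-b)$.

The $2\times2$ minors of $Q$ vanish, since over any local $\C$-algebra an
idempotent of trace $1$ is conjugate to $\mathrm{diag}(1,0,0,0)$. It follows
that
\[ \eta(b)=Q^1_1+Q^2_2,\qquad \eta(z)=Q^1_3+Q^4_2,\qquad
   \eta(w)=Q^2_3-Q^4_1 \]
obey $\eta(z)^*\eta(z)+\eta(w)^*\eta(w)=(Q^1_1+Q^2_2)(Q^3_3+Q^4_4)$, and so
define a $*$-algebra map $\eta:\C[S^4]\to\C[\CP^3]$. This is the pull-back
along the classical twistor fibration \cite{Ati}, which is onto, so $\eta$
is injective.

Grade $\C[\hCM]$ and $\C[\CP^3]$ by giving $P^\mu_\nu$ and $Q^\mu_\nu$ the
degree $\varepsilon_\mu-\varepsilon_\nu$, where $\varepsilon_\mu$ is the
standard basis of $\Z^4$. The degrees lie in the lattice $\Lambda$ with
basis $r_j=\varepsilon_j-\varepsilon_{j+1}$, $j=1,2,3$. Let $\omega$ be a
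real antisymmetric form on $\Z^4$ whose matrix $(\omega_{\mu\nu})$ has zero
row sums. The twisted algebras $\C_F[\hCM]$ and $\C_F[\CP^3]$ have the
classical $*$ and, on homogeneous elements, the product
\[ f\bu g=e^{\imath\omega(\deg f,\deg g)}fg. \]
The form $\omega$ is determined by the three real parameters used in
\cite{BM},
\[ \theta_A=\omega(r_1,r_2),\qquad \theta_B=\omega(r_2,r_3),\qquad
   \theta=\omega(r_1,r_3). \]
Put $\hat P^\mu_\nu=e^{-\imath\omega_{\mu\nu}}P^\mu_\nu$, and similarly for
$\hat Q$. Then
$\hat P^\mu_\alpha\bu\hat P^\alpha_\nu
=e^{-\imath\omega_{\mu\nu}}P^\mu_\alpha P^\alpha_\nu$ for each $\alpha$, so
$\hat P$ is a Hermitian projector of trace $2$ over $\C_F[\hCM]$. It defines
the quantum tautological bundle.

\begin{prop}
The product $\bu$ descends to $\C[S^4]$ if and only if
\begin{equation}\label{cond}
\theta+2\theta_A,\quad \theta_A-\theta_B,\quad \theta+2\theta_B\ \in\ 2\pi\Z.
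\end{equation}
For $\theta_A=\theta_B=-\theta/2$ the quotient $\C_F[S^4]$ is the
Connes--Landi sphere \cite{CL}: it is generated as a $*$-algebra by a
central self-adjoint $b$ and normal elements $\hat z,\hat w$, with defining
relations
\[ \hat z\bu\hat w=e^{-\imath\theta}\hat w\bu\hat z,\quad
   \hat z\bu\hat w^*=e^{\imath\theta}\hat w^*\bu\hat z,\quad
   \hat z^*\bu\hat z+\hat w^*\bu\hat w=b(1-b). \]
In this case $\hat P$ pulls back to the instanton projector
\[ \hat e=\begin{pmatrix}b&\hat B\\ \hat B^\dagger&1-b\end{pmatrix},\qquad
   \hat B=\begin{pmatrix}\hat z&-e^{\imath\theta/2}\hat w^*\\
   \hat w&e^{-\imath\theta/2}\hat z^*\end{pmatrix}, \]
and $\eta$ is an injective $*$-algebra map $\C_F[S^4]\to\C_F[\CP^3]$, with
\[ \eta(b)=\hat Q^1_1+\hat Q^2_2,\quad
   \eta(\hat z)=\hat Q^1_3+e^{-\imath\theta/2}\hat Q^4_2,\quad
   \eta(\hat w)=\hat Q^2_3-e^{\imath\theta/2}\hat Q^4_1. \]
\end{prop}

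\begin{proof}
Let
$k=\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4=r_1+2r_2+r_3$.
Evaluating on the $r_j$ shows that \eqref{cond} says
$e^{\imath\omega(k,m)}=1$ for all $m\in\Lambda$. If this holds, the phases
in $\bu$ depend only on degrees in $\Lambda/\Z k$. The elements
\eqref{ideal} are homogeneous for this coarser grading, so $I$ is an ideal
for $\bu$. The map $\eta$ preserves the same grading, so it is
multiplicative for $\bu$, and it is still an injective $*$-map.

Conversely, if $f$ has degree $m$, then the restriction of
$(P^1_3-P^4_2)\bu f$ to $S^4$ is a phase times
$(e^{\imath\omega(k,m)}-1)\,z\,f|_{S^4}$. For $f=P^1_3,P^2_3,P^1_4$ we have
$z\,f|_{S^4}=z^2,zw,-zw^*$, which are nonzero, and the three degrees
generate $\Lambda$. So \eqref{cond} is necessary.

For $\theta_A=\theta_B=-\theta/2$ the form is given by
\[ \omega_{12}=\omega_{34}=0,\qquad
   \omega_{13}=\omega_{24}=-\omega_{14}=-\omega_{23}=\theta/4. \]
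Put $\hat z=e^{-\imath\theta/4}z$ and $\hat w=e^{\imath\theta/4}w$. The
formulae for $\hat e$ and $\eta$ are then the definitions of $\hat P$ and
$\eta$ in the rescaled generators. The relations hold because $\deg b=0$,
$*$ reverses degrees, and $\omega(\deg z,\deg w)=-\theta/2$. They reduce
every word to a combination of the ordered $\bu$-monomials in
$b,\hat z,\hat z^*,\hat w,\hat w^*$ of degree at most one in $b$. Up to
phases these are the usual monomial basis of $\C[S^4]$, so the relations are
complete.
\end{proof}

The criterion $\theta_A=\theta_B=-\theta/2$ stated in \cite{BM} is
\eqref{cond} with the multiples of $2\pi$ set to zero. The inclusion written
there is $\eta$ followed by the automorphism
$\hat Q\mapsto U\hat QU^{-1}$, where
$U=\mathrm{diag}(e^{\imath\theta},1,1,e^{\imath\theta/2})$. The quantum
instanton is by definition the Grassmann connection of $\hat e$, and
$\eta(\hat e)$ defines the corresponding bundle on quantum twistor space.

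\end{document}
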